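# Optimal Purely Private Release of Shortest-Path Distances with Few Hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the release of all-pairs distances in an $n$-vertex graph with public topology and private edge weights. When shortest paths have at most $h$ edges, adding Laplace noise to the weights gives maximum error $O(h\log n/\varepsilon)$. The known lower bound arguments reduce from linear queries and stop at about $\sqrt h$. We show that under pure differential privacy the linear dependence on $h$ is correct. The minimax error is $\Theta(h\log n/\varepsilon)$ for polylogarithmic $h$, and $h^{1-o(1)}\log n/\varepsilon$ for $h=n^{o(1)}$. For every $h=n^a$ with $0<a<1/2$, it exceeds $\sqrt h/\varepsilon$ by a polynomial factor. In directed graphs, additive error $n^{\Omega(1)}/\varepsilon$ is necessary even when an arbitrarily large multiplicative error is allowed. The hard instances are nested Bloom filters, which the minimization over paths decodes.

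**Keywords:** differential privacy, shortest paths, input perturbation, minimax optimality

## 1 Introduction

The layout of a network is often public while the measurements taken on it are sensitive. A road map can be published freely, but travel times are computed from the movements of individual drivers. Sealfon [17] formalized this situation by requiring differential privacy (DP) [10] with respect to the edge weights of a known graph. The basic task is to release the distances between all pairs of vertices.

The simplest method is *input perturbation*: add noise to each weight and compute distances in the noisy graph. Its error is proportional to the number $h$ of edges, or hops, on a shortest path. Whether this dependence can be improved matters in several settings.

- **Networks with short routes.** In many communication and transportation networks, $h$ is far smaller than $n$. The dependence on $h$ then determines the accuracy.
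- **Algorithms for general graphs.** The algorithms with sublinear error in [6, 11, 12] treat long paths through a sample of vertices and short paths through input perturbation. A better method for short paths would improve them.
- **Distances versus range queries.** Along a publicly known path, independent noise cancels and the error grows like $\sqrt h$. A shortest path depends on the private weights, and minimizing over noisy paths destroys the cancellation. This could be a defect of the method or a property of the problem.

Sealfon proved that error linear in the number of hops is necessary for releasing the *paths*, and asked for lower bounds on releasing the *distances*. The lower bounds found since then leave a gap between $\sqrt h$ and $h$. We close this gap under pure DP for $h=n^{o(1)}$.

### 1.1 Main Results and Our Contribution

**Optimality of input perturbation.** Theorem 2.1 and Corollary 2.1 show that the minimax error is of exact order $h\log n/\varepsilon$ when $h$ is at most a fixed power of $\log n$. For every $\eta>0$, it is at least of order $h^{1-\eta}\log n/\varepsilon$ when $h\le n^{c_\eta}$. In particular, no $\varepsilon$-DP algorithm has error $h^{1-\eta}n^{o(1)}/\varepsilon$ for all $h$, whatever its running time.

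**Separation from range queries.** Theorem 2.2 gives the lower bound $h^{1/2+c\kappa}/\varepsilon$ when $n\ge h^{2+\kappa}$. Distances are therefore polynomially harder than sums along fixed paths for every $h=n^a$ with $0<a<1/2$.

**Lower bounds with multiplicative error.** Ghazi, Kumar, Manurangsi and Nelson [12] asked whether additive error $n^{o(1)}$ is possible in undirected graphs once a multiplicative error is allowed. Theorem 3.1 answers the directed version of this question negatively under pure DP, for every multiplicative factor. For undirected graphs, Theorem 3.2 shows that a factor $1+\zeta$ forces additive error nearly linear in $1/\zeta$.

**Scope.** Our lower bounds concern pure DP, or approximate DP with exponentially small $\delta$. They do not improve the exponent $1/4$ in the lower bound for graphs with no hop restriction.

### 1.2 Related Work

The model and the $O(h\log n/\varepsilon)$ bound are due to [17]. For general graphs, [6, 11, 12] obtained error $\widetilde O(n^{1/2})$ under approximate DP, and [6, 12] obtained $\widetilde O(n^{2/3})$ under pure DP. The recent preprint [19] reaches $n^{1/3+o(1)}$ under approximate DP. The preprint [20] reduces the overhead to polylogarithmic factors and also treats pure DP.

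On the side of lower bounds, [12] proved $\Omega(n^{1/6})$ and [3] proved $\widetilde\Omega(n^{1/4})$, which remains the best exponent. Both arrange that each relevant pair has a publicly known shortest path, and then apply the discrepancy bound of [16] to the resulting linear queries. The exponent $1/4$ is tight for such range queries [3, 9]. Remark 1 explains why reductions of this type cannot give our results. Stronger lower bounds for nonlinear than for linear queries were known for general low-sensitivity queries [8], which need not be distances in a graph.

Our proofs use several established tools: the packing argument [13], the Bloom filter [2], and the trace bound [5]. Forcing a route by strictly convex displacement vectors is standard in constructions for shortcuts and distance preservers [7, 14]. Recursive versions appear in [1], and versions with overlapping routes in [4]. The system of lines in Section 2.4 is a variant of those in [3, 4]. What is new is that a minimum over paths can decode a Bloom filter into bits with an amplified gap, and that this step can be nested.

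### 1.3 Organization

Section 2 treats additive error under a hop bound. Section 3 allows multiplicative error, and Section 4 discusses open questions. The proofs are in Appendices A and B.

### 1.4 Notation

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $[m]=\{1,\dots,m\}$. Binary strings are concatenated by juxtaposition, $\oplus$ is coordinatewise addition modulo 2, and $\emptyset$ is the empty string. The string $e_j$ has a single 1, in position $j$, and its length is given by the context. Throughout, $0<\varepsilon\le1$.

## 2 Distance Release under a Hop Bound

### 2.1 Problem Formulation

Let $G=(V,E)$ be a public connected undirected graph with private weights $w\in[0,\infty)^E$, and let $d_w$ be its matrix of distances. An algorithm $M$ is $\varepsilon$-DP if
$$
\mathbb P(M(w)\in \mathcal S)\le e^{\varepsilon}\,\mathbb P(M(w')\in \mathcal S)
$$
for all measurable $\mathcal S$ and all $w,w'$ with $\|w-w'\|_1\le1$.

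Let $\mathcal W_h(G)$ be the set of weights under which every pair of vertices is joined by a shortest path with at most $h$ edges. The minimax risk is
$$
\mathcal R(n,h,\varepsilon)=\max_{G:\,|V|=n}\ \inf_{M\ \varepsilon\text{-DP}}\ \sup_{w\in\mathcal W_h(G)}\mathbb E\|M(w)-d_w\|_\infty .
$$

### 2.2 The Upper Bound

We recall the algorithm of [17], in the form given in [12].

> **Algorithm 1: Input perturbation**
>
> 1. Set $\widetilde w_e=w_e+X_e$, where the $X_e$ are i.i.d. $\mathrm{Laplace}(1/\varepsilon)$.
> 2. For each pair $u,v$, output the least $\widetilde w$-weight of a walk from $u$ to $v$ with at most $h$ edges.

The algorithm post-processes the Laplace mechanism, so it is $\varepsilon$-DP. For $w\in\mathcal W_h(G)$ its error is at most $h\max_e|X_e|$. Since $\mathbb E\max_e|X_e|\le(1+\log|E|)/\varepsilon$, we have the following bound.

**Proposition 2.1** ([12, 17]). $\mathcal R(n,h,\varepsilon)\le h(1+2\log n)/\varepsilon$.

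**Remark 1.** Suppose each queried pair has a publicly known shortest path with at most $h$ edges. We may then sum $\widetilde w$ along it. The noise $X$ in such a sum satisfies $\mathbb Ee^{tX}\le e^{2ht^2/\varepsilon^2}$ for $|t|\le\varepsilon/2$. The expected maximum error over $n^2$ pairs is therefore $O\big((\sqrt{h\log n}+\log n)/\varepsilon\big)$. No reduction from linear queries on fixed paths can prove a larger lower bound.

### 2.3 The Lower Bound for Subpolynomial Hop Bounds

The construction repeats one step. Suppose $2^{b-7}$ users each hold a $b$-bit word. Take $b$ columns of $2^b$ cells each, and let user $g$ mark the cell $y_g\oplus\xi_{g,i}$ in column $i$, where $y_g$ is the user's word and $\xi_{g,i}$ is a public random mask. All $b$ cells of the true word are marked. With high probability, every other candidate word for that user has at least $b/2$ unmarked cells.

Now minimize the number of unmarked cells over all candidates whose $j$th bit is 1. The minimum is 0 if the $j$th bit of $y_g$ is 1, and at least $b/2$ otherwise. Thus $b2^b$ bits with gap 1 yield $b2^{b-7}$ bits with gap $b/2$. The number of bits falls by the constant factor 128, while the gap grows by $b/2$. The output bits can serve as the cells of another filter.

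#### 2.3.1 Nested Filter Networks

Fix integers $k\ge0$, $b_0\ge1$ and $b_1,\dots,b_k\ge7$, and put
$$
B=\prod_{\ell=1}^k b_\ell,\qquad S=\sum_{\ell=1}^k b_\ell,\qquad A=2^{-k}B .
$$

**The base network.** We define random directed multigraphs $H_0,\dots,H_k$. Each is layered, with a single vertex $s$ in the first layer and a single vertex $t$ in the last, and each edge leads from one layer to the next. Every edge carries a binary string called its *tag*. Some edges are designated as *switches*. Each $H_\ell$ comes with a set $\Sigma_\ell$ of binary strings of equal length, called *labels*.

The network $H_0$ has a middle vertex $v_y$ for each $y\in\{0,1\}^{b_0}$. It has a switch $s\to v_y$ with tag $\emptyset$, and an edge $v_y\to t$ with tag $e_j$ whenever $y_j=1$. Its labels are $\Sigma_0=\{e_j:j\in[b_0]\}$.

For $\ell\ge1$, write $b=b_\ell$ and let
$$
\Sigma_\ell=\{\sigma g e_j:\ \sigma\in\Sigma_{\ell-1},\ g\in\{0,1\}^{b-7},\ j\in[b]\}.
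$$
For each $i\in[b]$ and $c\in\{0,1\}^b$, take an independent copy $H^{i,c}$ of $H_{\ell-1}$, with terminals $s^{i,c}$ and $t^{i,c}$. Independently of these, draw i.i.d. uniform masks $\xi_{g,i}\in\{0,1\}^b$. The network $H_\ell$ consists of the copies, new terminals $s$ and $t$, and the following edges, none of which is a switch. Here $\sigma\in\Sigma_{\ell-1}$, $g\in\{0,1\}^{b-7}$ and $c,y\in\{0,1\}^b$ range over all values.

- *Entries:* $s\to s^{1,c}$, with tag $\emptyset$.
- *Links:* $t^{i,\,y\oplus\xi_{g,i}}\to s^{i+1,\,y\oplus\xi_{g,i+1}}$ for $i<b$, with tag $\sigma g$.
- *Exits:* $t^{b,\,y\oplus\xi_{g,b}}\to t$ for each $j$ with $y_j=1$, with tag $\sigma ge_j$.

All tags between two given consecutive layers have the same nonrandom length. Let $L$ be the number of edges on an $s$–$t$ path of $H_k$.

**The lift.** A path in $H_k$ may mix the tags of different users. To prevent this, we attach a position to each vertex. Let $D$ be the length of the labels in $\Sigma_k$. For a string $u$ of length $|u|\le D$ and binary value $\mathrm{val}(u)$, with $\mathrm{val}(\emptyset)=0$, put
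$$
x(u)=(2\,\mathrm{val}(u)+1)\,2^{D-|u|},\qquad \phi(u)=\big(x(u),\,x(u)^2\big).
$$
Let $P=4^{D+1}L$ and $\Gamma=\mathbb Z_P^2$. The *lift* of $H_\ell$ has a vertex $(v,a)$ for each vertex $v$ and each $a\in\Gamma$. An edge $v\to v'$ with tag $u$ gives the edges $(v,a)\to(v',a+\phi(u))$. They inherit its tag, and they are switches if it is. Let $F$ be the lift of $H_k$.

For $\sigma\in\Sigma_\ell$, a *$\sigma$-path* in the lift of $H_\ell$ is a path from the first layer to the last whose tags are all prefixes of $\sigma$. All $\sigma$-paths change the position by the same nonrandom amount $\Phi(\sigma)$.

A *port* is an element $q=(\sigma,a)$ of $Q=\Sigma_k\times\Gamma$. Its endpoints are $s_q=(s,a)$ and $t_q=(t,a+\Phi(\sigma))$. Let $N=|Q|$. The first proposition says that the endpoints of a port force its label.

**Proposition 2.2.** Every realization of $F$ has the following properties.

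(a) $F$ has no parallel edges, $2\le L\le4B-2$, and every directed path contains at most $B$ switches. Moreover,
$$
2^{10}\le N\le|V(F)|\le2^{5b_0+12S+9}.
$$

(b) For each port $q=(\sigma,a)$, there is a directed path from $s_q$ to $t_q$, and every such path is a $\sigma$-path.

A message is stored by declaring some switches *open* and the others *closed*. The *cost* of a port $(\sigma,a)$ is the least number of closed switches on a $\sigma$-path from $(s,a)$.

**Proposition 2.3.** Let $\pi_0=0$ and $\pi_k=2^{-b_k}$ for $k\ge1$. There is a rule that assigns to each realization of $F$ and each message $z\in\{0,1\}^Q$ a set of exactly $r=128^kN/b_0$ open switches, such that for every fixed $z$ and $q$:

(a) if $z_q=1$, then $q$ has cost 0;

(b) if $z_q=0$, then $q$ has cost less than $A$ with probability at most $\pi_k$ over $F$.

Call $q$ *faulty* for $z$ if $z_q=0$ and its cost is less than $A$. By averaging, some realization of $F$ satisfies
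$$
\mathbb E\,\#\{q:\ q\text{ is faulty for }Z\}\le\pi_kN\qquad\text{for uniform } Z\in\{0,1\}^Q. \tag{2.1}
$$
We fix such a realization from now on.

#### 2.3.2 The Minimax Lower Bound

Put
$$
\Delta=\frac{b_0}{16\cdot128^k\,\varepsilon},\qquad \tau=A\Delta=\frac{b_0B}{16\cdot256^k\,\varepsilon}. \tag{2.2}
$$
Let $w_z$ give weight $\Delta$ to the switches closed under $z$, and weight 0 to all other edges of $F$. Write $\vec d$ for directed distance. An output $\widehat z\in\{0,1\}^Q$ *makes a mistake* on $w_z$ if, for some port $q$, either $\vec d_{w_z}(s_q,t_q)=0$ and $\widehat z_q=0$, or $\vec d_{w_z}(s_q,t_q)\ge\tau$ and $\widehat z_q=1$.

**Proposition 2.4.** For every $\varepsilon$-DP algorithm on $F$ with outputs in $\{0,1\}^Q$, there is a $z$ such that the algorithm makes a mistake on $w_z$ with probability at least $9/10$.

The next lemma transfers this statement to undirected graphs with few hops.

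**Lemma 2.1.** Let $F'$ be a digraph with fewer than $n$ vertices, no parallel edges, and layers $0,\dots,L'$, where $L'\ge2$ and every edge leads to a later layer. Let $T>0$. There are a connected undirected graph $G$ on $n$ vertices and a map $w\mapsto\overline w$ from nonnegative weights on $F'$ into $\mathcal W_{2L'}(G)$ that preserves $\ell_1$ distances and has the following property. If every directed path of $F'$ has $w$-weight at most $T$, then
$$
d_{\overline w}(u,v)=L'T+\vec d_w(u,v)
$$
whenever $u$ is in layer 0, $v$ is in layer $L'$, and $v$ is reachable from $u$.

Combining Proposition 2.4 with Lemma 2.1 gives the main lower bound.

**Theorem 2.1.** For all integers $k\ge1$ and $h$ with $8\le h\le\big(\frac{\log_2n}{24k}\big)^k$,
$$
\mathcal R(n,h,\varepsilon)\gtrsim512^{-k}\,\frac{h\log n}{\varepsilon}.
$$

**Corollary 2.1.**

(a) Fix $p\ge1$. For large $n$ and $8\le h\le(\log n)^p$, we have $\mathcal R(n,h,\varepsilon)=\Theta(h\log n/\varepsilon)$, with constants depending only on $p$.

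(b) Fix $\eta\in(0,1)$ and let $c_\eta=512^{-1/\eta}/24$. For $8\le h\le n^{c_\eta}$,
$$
\frac{h^{1-\eta}\log n}{\varepsilon}\lesssim\mathcal R(n,h,\varepsilon)\lesssim\frac{h\log n}{\varepsilon}.
$$
In particular, $\mathcal R(n,h,\varepsilon)=h^{1-o(1)}\log n/\varepsilon$ when $h\to\infty$ and $h=n^{o(1)}$.

### 2.4 The Lower Bound for Polynomial Hop Bounds

The filters use many vertices, so Corollary 2.1 applies only when $h$ is a small power of $n$. For larger $h$, we place copies of $F$ on a grid with $m$ columns and add their port values along lines. Up to logarithmic factors, this multiplies the number of hops by $m$ and the error by $\sqrt m$. The resulting graph has about $m^2|V(F)|^2$ vertices.

**Theorem 2.2.** Let $c=10^{-8}$. For every $\kappa\in(0,1]$, all $h$ sufficiently large in terms of $\kappa$, and all $n\ge h^{2+\kappa}$,
$$
\mathcal R(n,h,\varepsilon)\ge h^{1/2+c\kappa}/\varepsilon .
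$$

For $h=n^a$ with $0<a<1/2$, this exceeds the fixed-path rate of Remark 1 by a polynomial factor. We have not optimized $c$.

## 3 Distance Release with Multiplicative Error

### 3.1 Problem Formulation

Following [12], an estimate $\widehat d$ is *$(\gamma,\alpha)$-accurate* if
$$
d_w(u,v)-\alpha\le\widehat d(u,v)\le\gamma\,d_w(u,v)+\alpha
$$
for all pairs at finite distance. In a digraph, $\vec d_w$ replaces $d_w$. Privacy is defined as in Section 2.1. As noted in [12], the discrepancy argument does not apply in this setting.

### 3.2 The Lower Bound for Directed Graphs

In $F$, a stored 1 has distance exactly 0, so the multiplicative factor has no effect on it.

**Theorem 3.1.** For every $n\ge2^{15}$, there is a directed acyclic graph on $n$ vertices with the following property. For every $\gamma\ge1$ and every $\varepsilon$-DP algorithm, there are nonnegative weights on which the algorithm is
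$$
\Big(\gamma,\ \frac{n^{1/6144}}{100\,\varepsilon}\Big)\text{-accurate}
$$
with probability at most $1/10$.

### 3.3 The Lower Bound for Undirected Graphs

Lemma 2.1 adds an offset to the distances. The gap survives a multiplicative error that is small relative to this offset.

**Theorem 3.2.** For every $\eta\in(0,1)$ there is $c'_\eta>0$ such that the following holds whenever $n^{-c'_\eta}\le\zeta\le1/8$. There is an undirected graph on $n$ vertices on which every $\varepsilon$-DP algorithm, for some weights, is
$$
\Big(1+\zeta,\ \frac{c'_\eta\log n}{\zeta^{1-\eta}\,\varepsilon}\Big)\text{-accurate}
$$
with probability at most $1/10$.

## 4 Discussion

Under pure DP, the dependence of shortest paths on the private weights has a polynomial cost. For polylogarithmic hop bounds, no algorithm improves on input perturbation by more than a constant factor. Three questions remain.

**Approximate privacy.** Our lower bounds extend to $(\varepsilon,\delta)$-DP with $\delta\le\varepsilon e^{-n}$ (Remark 2 in Appendix A). They do not extend to inverse polynomial $\delta$. We do not know whether error $\sqrt h\,\mathrm{polylog}(n/\delta)/\varepsilon$ is possible there.

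**Graphs with no hop restriction.** At $n=h^{2+\kappa}$, the bound $n^{1/4}$ equals $h^{1/2+\kappa/4}$. A version of Theorem 2.2 with $c>1/4$ would therefore improve the general lower bound. This would require a filter with far fewer vertices than ours.

**The exponent for directed graphs.** Theorem 3.1 shows that the optimal exponent under multiplicative error is positive. Its value is open.

## Appendix A. Omitted Proofs in Section 2

### A.1 Proof of Proposition 2.2

(a) Parallel edges of $H_k$ have distinct tags of equal length. These have distinct values of $x$ in $(0,P)$, so $F$ has no parallel edges.

The length $L_\ell$ of $H_\ell$ satisfies $L_0=2$ and $L_\ell=b_\ell L_{\ell-1}+b_\ell+1$. Hence $L_\ell+2\le b_\ell(L_{\ell-1}+2)$ and $L\le4B-2$. The switches occupy exactly $B$ of the $L$ layers of edges.

We have $|V(H_0)|\le2^{b_0+1}$ and
$$
|V(H_\ell)|=b_\ell2^{b_\ell}|V(H_{\ell-1})|+2\le4^{b_\ell}|V(H_{\ell-1})| .
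$$
Also $D\le b_0+2S$ and $L\le2^{S+2}$, so $|\Gamma|=16^{D+1}L^2\le2^{4b_0+10S+8}$. Multiplying gives the bound on $|V(F)|$.

The number of ports is
$$
N=b_0\,B\,2^{S-7k}\,|\Gamma|. \tag{A.1}
$$
This is at least $|\Gamma|\ge2^{10}$. It is at most $2^{b_0}B2^S|\Gamma|$, the number of lifted middle vertices of copies of $H_0$.

(b) A $\sigma$-path exists by induction on the level, since at each level we may choose a word $y$ with $y_j=1$.

Consider any directed path from $s_q$ to $t_q$, with tags $u_1,\dots,u_L$. Let $\sigma_i$ be the prefix of $\sigma$ of length $|u_i|$. The endpoints give $\sum_i\phi(u_i)\equiv\sum_i\phi(\sigma_i)\pmod P$. Since $0<x(u)<2^{D+1}$, both coordinates of both sums lie in $(0,P)$. The sums are thus equal in $\mathbb Z^2$, and consequently
$$
\sum_{i=1}^L\big(x(u_i)-x(\sigma)\big)^2=\sum_{i=1}^L\big(x(\sigma_i)-x(\sigma)\big)^2. \tag{A.2}
$$
Write $\lambda=|u_i|$. The values of $x$ on strings of length $\lambda$ are spaced $2\cdot2^{D-\lambda}$ apart, and $|x(\sigma_i)-x(\sigma)|<2^{D-\lambda}$. So $x(\sigma_i)$ is the unique such value closest to $x(\sigma)$. Each term on the left of (A.2) is therefore at least the corresponding term on the right, with equality only if $u_i=\sigma_i$. It follows that $u_i=\sigma_i$ for all $i$. ∎

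### A.2 Proof of Proposition 2.3

We use induction on $\ell$, with $\Gamma$ and $\phi$ fixed. At level $\ell$ the ports are $\Sigma_\ell\times\Gamma$, and the gap is $A_\ell=\prod_{i=1}^{\ell}(b_i/2)$.

**Level 0.** For each $a\in\Gamma$, let $Y(a)=(z(e_j,a))_{j\in[b_0]}$. Open the lift of $s\to v_{Y(a)}$ that leaves $(s,a)$. An $e_j$-path passes through some $v_y$ with $y_j=1$. So the port $(e_j,a)$ has cost 0 if $z(e_j,a)=1$, and cost 1 otherwise.

**The rule at level $\ell$.** Write $b=b_\ell$. For $\sigma\in\Sigma_{\ell-1}$ and $g\in\{0,1\}^{b-7}$, define the nonrandom offsets and words
$$
\theta_i(\sigma,g)=\phi(\emptyset)+(i-1)\big(\Phi(\sigma)+\phi(\sigma g)\big),\qquad Y(\sigma,g,a)=\big(z(\sigma ge_j,a)\big)_{j\in[b]}.
$$
In the lift of $H^{i,c}$, use the rule of level $\ell-1$ to store the message $z^{i,c}$ given by
$$
z^{i,c}(\sigma,a')=1\iff c=Y\big(\sigma,g',a'-\theta_i(\sigma,g')\big)\oplus\xi_{g',i}\ \text{ for some }g'. \tag{A.3}
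$$
Each lifted copy of $H_0$ has exactly $|\Gamma|$ open switches. So $F$ has $B2^S|\Gamma|$ open switches, which equals $r$ by (A.1).

A $\sigma ge_j$-path from $(s,a)$ first enters a copy $H^{1,c}$, which determines the word $y=c\oplus\xi_{g,1}$. Inside each copy it is a $\sigma$-path. Its links have tag $\sigma g$, so it enters column $i$ in the copy indexed by $y\oplus\xi_{g,i}$, at position $a+\theta_i(\sigma,g)$. It can exit exactly when $y_j=1$. Hence
$$
\mathrm{cost}(\sigma ge_j,a)=\min_{y:\,y_j=1}\ \sum_{i=1}^b\mathrm{cost}^{\,i,\,y\oplus\xi_{g,i}}\big(\sigma,\ a+\theta_i(\sigma,g)\big), \tag{A.4}
$$
where $\mathrm{cost}^{i,c}$ denotes cost in the lift of $H^{i,c}$.

**Proof of (a).** If $z(\sigma ge_j,a)=1$, take $y=Y(\sigma,g,a)$. By (A.3) with $g'=g$, every port in the sum stores a 1. By induction the sum is 0.

**Proof of (b).** Suppose $z(\sigma ge_j,a)=0$, and fix $y$ with $y_j=1$. Then $y\ne Y(\sigma,g,a)$. Let $\mathcal E_i$ be the event that the $i$th summand in (A.4) is less than $A_{\ell-1}$. This event depends only on the masks $(\xi_{g',i})_{g'}$ and the copies $(H^{i,c})_c$. So $\mathcal E_1,\dots,\mathcal E_b$ are independent.

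We first bound the probability that the port in the $i$th summand stores a 1. The choice $g'=g$ in (A.3) would require $y=Y(\sigma,g,a)$. Each $g'\ne g$ requires $\xi_{g,i}\oplus\xi_{g',i}$ to equal a fixed string, which has probability $2^{-b}$. The port therefore stores a 1 with probability at most $2^{b-7}2^{-b}=2^{-7}$.

Conditionally on the masks, the index of the copy, its message and the port are fixed, and the copy is distributed as $H_{\ell-1}$. If the port stores a 0, the induction hypothesis bounds the conditional probability of $\mathcal E_i$ by $\pi_{\ell-1}\le2^{-7}$. Altogether, $\mathbb P(\mathcal E_i)\le2^{-6}$.

If the sum for $y$ is less than $A_\ell=(b/2)A_{\ell-1}$, then more than $b/2$ of the events $\mathcal E_i$ occur. This has probability at most $2^b(2^{-6})^{b/2}=2^{-2b}$. A union bound over $y$ gives $2^{-b}=\pi_\ell$. ∎

### A.3 Proof of Proposition 2.4

We use the packing argument [13] in the following form.

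**Lemma A.1.** Let $Z$ be uniform on a finite set, and let $w^*$ and $(w_z)$ be nonnegative weights with $\|w_z-w^*\|_1\le\rho/\varepsilon$ for all $z$. Let $(\mathcal S_z)$ be measurable sets of outputs such that $\mathbb P(o\in \mathcal S_Z)\le\beta$ for every fixed output $o$. Then every $\varepsilon$-DP algorithm $M$ satisfies $\mathbb P(M(w_Z)\in \mathcal S_Z)\le e^{1+\rho}\beta$.

*Proof.* Divide the segment from $w^*$ to $w_z$ into $\lceil\rho/\varepsilon\rceil$ steps of $\ell_1$ length at most 1. Applying privacy to each step gives $\mathbb P(M(w_z)\in \mathcal S_z)\le e^{1+\rho}\,\mathbb P(M(w^*)\in \mathcal S_z)$. Average over $z$, and use that $M(w^*)$ is independent of $Z$. ∎

Let $w^*$ give weight $\Delta$ to every switch and 0 to the other edges. Then $\|w_z-w^*\|_1=r\Delta=N/(16\varepsilon)$. Let $\mathcal S_z$ be the Hamming ball of radius $N/4$ around $z$. Hoeffding's inequality allows $\beta=e^{-N/8}$. By Lemma A.1, the output on $w_Z$ lies in $\mathcal S_Z$ with probability at most $e^{1-N/16}\le e^{-63}$.

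By Proposition 2.2(b), $\vec d_{w_z}(s_q,t_q)$ is $\Delta$ times the cost of $q$. An output that makes no mistake thus agrees with $z$ at every port that is not faulty. By (2.1) and Markov's inequality, $Z$ has more than $N/4$ faulty ports with probability at most $4\pi_k\le1/32$.

The probability of making no mistake on $w_Z$ is therefore at most $1/32+e^{-63}<1/10$. The same bound holds for some fixed $z$. ∎

**Remark 2.** For an $(\varepsilon,\delta)$-DP algorithm, the bound of Lemma A.1 increases by at most $(1+\rho)e^{1+\rho}\delta/\varepsilon$. In all our applications $\rho\le n/16$ and $n\ge2^{10}$. For $\delta\le\varepsilon e^{-n}$ the increase is below $10^{-3}$, and all our lower bounds remain valid.

### A.4 Proof of Lemma 2.1

Forget the directions of the edges. If an edge $e$ joins layers $i<i'$, give it weight $\overline w_e=(i'-i)T+w_e$. Add isolated vertices until there are $n-1$ in total, and then add a hub joined to each of them by an edge of weight $L'T$. The map $w\mapsto\overline w$ preserves $\ell_1$ distances.

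All distances are at most $2L'T$ and all weights are at least $T$. Hence every shortest path has at most $2L'$ edges.

A path from $u$ to $v$ that follows the directions of $F'$ has weight $L'T$ plus its $w$-weight, so at most $(L'+1)T$. Any other path either moves backward through a layer or visits the hub. In both cases its weight is at least $(L'+2)T$. ∎

### A.5 Proof of Theorem 2.1

Consider any parameters with $|V(F)|<n$ and $8B\le h$. Apply Lemma 2.1 to $F$ with $T=B\Delta$. Since $2L\le8B$, the weights $\overline w_z$ belong to $\mathcal W_h(G)$.

Given an $\varepsilon$-DP estimator $\widehat d$ on $G$, run it on $\overline w$ and set $\widehat z_q=1$ exactly when $\widehat d(s_q,t_q)\le LT+\tau/2$. This is an $\varepsilon$-DP algorithm on $F$. It makes no mistake if the maximum error of $\widehat d$ is less than $\tau/2$. Proposition 2.4 gives
$$
\mathcal R(n,h,\varepsilon)\ge\frac{9\tau}{20}\gtrsim\frac{b_0B}{256^{k'}\varepsilon}, \tag{A.5}
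$$
where $k'$ is the number of levels used.

The hypothesis of the theorem implies $\log_2n\ge48$. Put $b_0=\lfloor(\log_2n)/20\rfloor\ge(\log_2n)/40$ and $b=\lfloor(h/8)^{1/k}\rfloor$.

If $b\ge7$, use $k$ levels with $b_1=\dots=b_k=b$. Then $8B\le h$ and $12S\le(\log_2n)/2$. Hence $5b_0+12S+9<\log_2n$, and $|V(F)|<n$. Since $B\ge2^{-k}h/8$, (A.5) gives the claim.

If $b<7$, then $h<8\cdot7^k$. Use $k'=0$, so that $B=1$ and $S=0$. Now (A.5) gives $\mathcal R\gtrsim\log n/\varepsilon\gtrsim512^{-k}h\log n/\varepsilon$. ∎

### A.6 Proof of Corollary 2.1

The upper bounds are Proposition 2.1. For (a), apply Theorem 2.1 with $k=\lceil p\rceil+1$.

For (b), put $\beta=512^{1/\eta}$ and $k=\lceil\log h/\log\beta\rceil$. Then $k\le\log_2h\le(\log_2n)/(24\beta)$, and so
$$
h\le\beta^k\le\Big(\frac{\log_2n}{24k}\Big)^k .
$$
Theorem 2.1 applies, and $512^k\le512\,h^\eta$. ∎

### A.7 Proof of Theorem 2.2

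Let $J\ge1$ and $m=2^J$. Take a network $F$ satisfying (2.1), with $b_0=1$, $k\ge1$ and $2^{b_k}\ge2^{14}J$. Number its ports $0,\dots,N-1$. In this proof, the weight $\Delta$ of a closed switch is chosen in Step 4 and is not the one in (2.2).

**Step 1: the graph.** For $1\le i<m$, let $\lambda_i\in[J]$ be the largest integer such that $2^{\lambda_i-1}$ divides $i$. Then $\sum_i2^{\lambda_i}=Jm$. Put $P'=NJm$.

For each $i\in\{0,\dots,m-1\}$ and $p\in\mathbb Z_{P'}$, take a copy $F^{i,p}$ of $F$, which stores its own message. Closed switches have weight $\Delta$, and its other edges have weight 0. Add two kinds of edges with public weights.

- In every copy and for every port $q$, add a *bypass* $s_q\to t_q$ of weight $A\Delta$.
- For $1\le i<m$, $p\in\mathbb Z_{P'}$ and each integer $0\le u<N2^{\lambda_i}$, put $q=\lfloor u2^{-\lambda_i}\rfloor$. Add a *connector* of shift $u$ from $t_q$ in $F^{i-1,p}$ to $s_q$ in $F^{i,p+u}$. Its weight is $\Lambda u(u+1)2^{-\lambda_i}$, where $\Lambda=2m^2A\Delta$.

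The resulting digraph $F'$ has no parallel edges and has layers $0,\dots,L'$, with $L'=m(L+1)-1\le4mB$. It has
$$
mP'|V(F)|\le Jm^2|V(F)|^2 \tag{A.6}
$$
vertices.

The messages together form a vector $z\in\{0,1\}^{N'}$ indexed by $(q,i,p)$, where $N'=NmP'$. Write the distance from $s_q$ to $t_q$ in $F^{i,p}$ as $A\Delta f_{q,i,p}$. Because of the bypass, $f\in[0,1]^{N'}$, and $f=1-z$ at every coordinate that is not faulty.

**Step 2: distances are sums along routes.** A *route* is a triple $(q,\mu,p)$ with $q$ a port, $\mu\in\{0,\dots,m-1\}$ and $p\in\mathbb Z_{P'}$. Define its slope, shifts and positions by
$$
\vartheta=q+\frac{\mu+1/2}{m},\qquad u_i^*=\lfloor\vartheta2^{\lambda_i}\rfloor,\qquad p_i=p+u_1^*+\dots+u_i^* .
$$
Its endpoints are $s_q$ in $F^{0,p}$ and $t_q$ in $F^{m-1,p_{m-1}}$.

A directed path between these endpoints has shifts $u_i$ with $\sum_i u_i\equiv\sum_i u_i^*\pmod{P'}$. Both sums lie in $[0,P')$, so they are equal. The total weight of its connectors therefore exceeds that of the route by
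$$
\Lambda\sum_i\big(\psi_i(u_i)-\psi_i(u_i^*)\big),\qquad\psi_i(u)=u(u+1)2^{-\lambda_i}-2\vartheta u .
$$
The increment $\psi_i(u+1)-\psi_i(u)=2\big((u+1)2^{-\lambda_i}-\vartheta\big)$ is negative for $u<u_i^*$ and positive for $u\ge u_i^*$. Its absolute value is at least $1/m$, since $\vartheta$ is an odd multiple of $1/(2m)$.

Any other sequence of shifts thus costs at least $\Lambda/m=2mA\Delta$ more, while the route needs at most $mA\Delta$ inside the copies. So a shortest path uses the shifts $u_i^*$, and passes from $s_q$ to $t_q$ in each copy. Its weight is a public constant plus $A\Delta\,(Uf)_{q,\mu,p}$, where the $N'\times N'$ matrix $U$ is given by
$$
(Uf)_{q,\mu,p}=\sum_{i=0}^{m-1}f_{q,i,p_i}.
$$

**Step 3: $U$ has many large singular values.** Each row of $U$ has $m$ ones, so $\operatorname{tr}(UU^\top)=N'm$. Rows with different $q$ are orthogonal, as are distinct rows with the same $(q,\mu)$.

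Fix a route $(q,\mu,p)$ and a value $\mu'\ne\mu$. Let $\ell\in[J]$ be the position of the first binary digit at which $\mu$ and $\mu'$ differ, counted from the most significant. The shifts for $\mu$ and $\mu'$ agree when $\lambda_i<\ell$. When $\lambda_i\ge\ell$, that is, when $2^{\ell-1}$ divides $i$, they differ, always in the same direction.

The difference between the positions of $(q,\mu,p)$ and $(q,\mu',p')$ is therefore constant on each aligned block of $2^{\ell-1}$ columns. It takes distinct values modulo $P'$ on distinct blocks, since its total change is less than $P'$. So exactly $m/2^{\ell-1}$ values of $p'$ give inner product $2^{\ell-1}$ between the two rows, and the others give 0. There are $2^{J-\ell}$ values of $\mu'$ for each $\ell$. Hence
$$
\|UU^\top\|_{\mathrm F}^2=N'\Big(m^2+\sum_{\ell=1}^J2^{J-\ell}\,m\,2^{\ell-1}\Big)=N'm^2(1+J/2).
$$

Let $K$ be the number of eigenvalues of $U^\top U$ that are at least $m/2$. These eigenvalues sum to at least $N'm/2$. By the Cauchy–Schwarz inequality,
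$$
K\ge\frac{N'}{4+2J}\ge\frac{N'}{6J}=\frac{N^2m^2}{6}\ge2^{19}. \tag{A.7}
$$
Let $\Pi$ be the orthogonal projection onto the span of the corresponding eigenvectors. By the singular value decomposition, there is a matrix $U^\dagger$ with $U^\dagger U=\Pi$ and operator norm at most $\sqrt{2/m}$.

**Step 4: packing.** We use Talagrand's inequality ([18]; see [15, Corollary 4.10]). If $X$ has independent coordinates in $[0,1]$, $\Psi$ is convex and 1-Lipschitz in the Euclidean norm, and $\nu$ is a median of $\Psi(X)$, then
$$
\mathbb P(|\Psi(X)-\nu|\ge t)\le4e^{-t^2/4}\qquad\text{for all }t\ge0 .
$$
Let $Z$ be uniform on $\{0,1\}^{N'}$. Fix $o\in\mathbb R^{N'}$ and take $\Psi(Z)=\|\Pi(\mathbf 1-Z)-o\|_2$. Then $\mathbb E\Psi^2\ge K/4$ and $\mathbb E(\Psi-\nu)^2\le16$. So $\nu\ge\sqrt K/2-4\ge3\sqrt K/8$, and
$$
\mathbb P\big(\|\Pi(\mathbf 1-Z)-o\|_2\le\sqrt K/4\big)\le4e^{-K/256}. \tag{A.8}
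$$

There are $mP'r=128^kN'$ open switches in total. Set
$$
\Delta=\frac{K}{512\cdot128^kN'\varepsilon},\qquad\alpha=\frac{A\Delta}{8}\sqrt{\frac m{12J}} .
$$
Every weight vector in our family is then within $\ell_1$ distance $K/(512\varepsilon)$ of the one with all switches closed.

Suppose $F'$ has fewer than $n$ vertices and $8mB\le h$. Apply Lemma 2.1, with $T$ equal to the total weight of $F'$ when all switches are closed. Given an $\varepsilon$-DP distance estimator, subtract the public constants from its estimates for the routes and divide by $A\Delta$. Call the result $\widehat y$.

If the maximum error is at most $\alpha$, then (A.7) gives
$$
\|U^\dagger\widehat y-\Pi f\|_2\le\sqrt{\frac{2N'}m}\,\frac{\alpha}{A\Delta}\le\frac{\sqrt K}8 .
$$
If at most $K/64$ coordinates are faulty, then $\|f-(\mathbf 1-Z)\|_2\le\sqrt K/8$. By (2.1), (A.7) and Markov's inequality, there are more faulty coordinates than this with probability at most $384J\,2^{-b_k}<1/32$.

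When both events hold, $U^\dagger\widehat y$ is within $\sqrt K/4$ of $\Pi(\mathbf 1-Z)$. By Lemma A.1 and (A.8), this has probability at most $4e^{1-K/512}<10^{-3}$. So for some $z$ the maximum error exceeds $\alpha$ with probability at least $9/10$. Using (A.7) once more,
$$
\mathcal R(n,h,\varepsilon)\ge\frac{9\alpha}{10}\gtrsim\frac{B\sqrt m}{256^kJ^{3/2}\,\varepsilon}. \tag{A.9}
$$

**Step 5: the parameters.** Let $b=2^{18}$ and $k=\lfloor\kappa\log_2h/(48b)\rfloor$. Take
$$
b_1=\dots=b_{k-1}=b,\qquad b_k=14+\lceil\log_2\log_2h\rceil .
$$
For large $h$, we have $k\ge1$ and $B\le\sqrt h$. Let $m=2^J$ be the largest power of two with $8mB\le h$. Then $1\le J\le\log_2h$, so $2^{b_k}\ge2^{14}J$.

Proposition 2.2(a) gives $|V(F)|\lesssim h^{\kappa/4}\log^{12}h$. By (A.6), $F'$ has $O(h^{2+\kappa/2}\log^{25}h)$ vertices, which is fewer than $n$ for large $h$. Since $m>h/(16B)$ and $\sqrt B\ge512^{k-1}$, (A.9) yields
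$$
\mathcal R(n,h,\varepsilon)\gtrsim\frac{2^k\sqrt h}{\varepsilon\log^{3/2}h}\gtrsim\frac{h^{1/2+\kappa/(48b)}}{\varepsilon\log^{3/2}h}.
$$
As $1/(48b)>10^{-8}$, the theorem follows for large $h$. ∎

## Appendix B. Omitted Proofs in Section 3

### B.1 Proof of Theorem 3.1

Take $b_0=1$, $b_1=\dots=b_k=512$ and $k=\lfloor(\log_2n-15)/6144\rfloor$. Proposition 2.2(a) gives $|V(F)|\le n$, and we pad $F$ with isolated vertices. By (2.2),
$$
\frac\tau3=\frac{2^k}{48\varepsilon}\ge\frac{n^{1/6144}}{100\,\varepsilon}.
$$
A $(\gamma,\tau/3)$-accurate estimate is at most $\tau/3$ on ports at distance 0, and at least $2\tau/3$ on ports at distance at least $\tau$. Comparing it with $\tau/2$ therefore makes no mistake. Proposition 2.4 completes the proof. ∎

### B.2 Proof of Theorem 3.2

Let $b=\lceil512^{1/\eta}\rceil$, and suppose $n^{-1/(24b)}\le\zeta\le1/8$. Then $\log_2n\ge72b$. Let $k\ge0$ be the largest integer with $8(2b)^k\zeta\le1$. Take $b_1=\dots=b_k=b$ and $b_0=\lfloor(\log_2n)/20\rfloor$. Since $k\le\log_2(1/\zeta)$, we have $12S\le(\log_2n)/2$, and so $|V(F)|<n$ as in Section A.5.

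Apply Lemma 2.1 with $T=B\Delta$. The offset satisfies
$$
\zeta LT\le4\zeta B^2\Delta\le A\Delta/2=\tau/2 .
$$
A $(1+\zeta,\tau/5)$-accurate estimate is thus at most $LT+0.7\tau$ on ports at directed distance 0. It is at least $LT+0.8\tau$ on ports at directed distance at least $\tau$. Comparing it with $LT+0.75\tau$ makes no mistake. By Proposition 2.4, for some weights this accuracy has probability at most $1/10$.

Finally, $512\le(2b)^\eta$ and $(2b)^k>1/(16b\zeta)$. Hence
$$
\tau=\frac{b_0(2b)^k}{16\cdot512^k\,\varepsilon}\ge\frac{b_0}{16\,\varepsilon}\,(16b\zeta)^{-(1-\eta)} .
$$
The claim follows for a sufficiently small $c'_\eta\le1/(24b)$. ∎
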